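\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{nota}[theorem]{Notation}
\newtheorem{assume}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\syz}{syz}

\begin{document}

\title[Jets and Riemann-Roch spaces]{Jets of local actions and the Galois module structure of Riemann-Roch spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
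Let a finite group $G$ act faithfully on a smooth projective curve $X$ over a perfect field $k$ of characteristic $p>0$, and let $E$ be a $G$-invariant divisor. Bleher and Wood described the $kG$-module $\HH^0(X,\OO_X(E))$ in terms of ramification data when $G$ has cyclic Sylow $p$-subgroups and $\deg(E)>2g(X)-2$. We treat every finite group $G$ and every non-special $E$. The module is determined by its dimension and the following data at the ramified points $x$: the coefficient of $E$, the lower ramification groups $G_{x,i}$, and the action of the inertia group on $\OO_{X,x}/\mm_x^{r_x+1}$. Here $r_x=1$ if $G_{x,1}$ is cyclic. Otherwise $pr_x$ is the sum of the orders of the non-trivial groups $G_{x,i}$ with $i\ge1$, and we show for every $p$ that this $r_x$ cannot be replaced by $r_x-1$. We also show that first order data suffice for all actions of $G$ if and only if its Sylow $p$-subgroups are cyclic. As an application, we determine the $k\mathrm{PSL}(2,\mathbb{F}_\ell)$-module of holomorphic $m$-differentials, $m>1$, of the modular curve of prime level $\ell$ in characteristic $2$.
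\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

Fix a perfect field $k$ of characteristic $p>0$, an algebraic closure $\overline{k}$, and a finite group $G$. By a \emph{$G$-curve} we mean a smooth projective geometrically irreducible curve $X$ over $k$ with a faithful right action of $G$ over $k$. We write $g(X)$ for its genus. Each $G$-invariant divisor $E$ on $X$ gives a left $kG$-module $\HH^0(X,\OO_X(E))$, the main examples being the spaces $\HH^0(X,\Omega_X^{\otimes m})$ of holomorphic poly-differentials. The problem of describing these modules goes back to Hecke \cite{He}. In the answer of Chevalley and Weil \cite{CW} for $p\nmid\#G$, the action enters only through the inertia groups and their characters on the cotangent spaces, which are called the fundamental characters. For tamely ramified covers, weakly ramified covers and cyclic $p$-groups, see \cite{Ka,Na}, \cite{Ko} and \cite{Bo}, respectively.

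The work closest to ours is that of Bleher and Wood \cite[Thm.~1.1]{BW}. They assume that $G$ has cyclic Sylow $p$-subgroups and that $\deg(E)>2g(X)-2$. They then recover $\HH^0(X,\OO_X(E))$ from the class of $E$ modulo divisors of invariant functions, the lower ramification groups and the fundamental characters. This followed the theorem of Bleher, Chinburg and Kontogeorgis \cite{BCK} on $\HH^0(X,\Omega_X)$. The same hypothesis on $G$ is made in the recent work \cite{GK,Ga3} on de Rham and crystalline cohomology, and it underlies the full decomposition for the Drinfeld curve in \cite{KM}.

Less is known for other groups. Bleher and Camacho \cite{BC} computed $\HH^0(X,\Omega_X)$ for totally ramified Klein four covers of $\mathbb{P}^1$. Their answer involves further local parameters, read off from Artin-Schreier equations. Under additional hypotheses, Garnek \cite{Ga1} split the Hodge and de Rham cohomology of a $p$-group cover into a global part and local parts. For odd $p$ and non-cyclic Sylow $p$-subgroups, he showed in \cite{Ga2} that infinitely many indecomposable modules occur in these cohomology groups.

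We determine how much information about the local actions is needed for an arbitrary group. Points of $X$ will be $\overline{k}$-points, and local rings are those of $X_{\overline{k}}$. Let $x$ be a ramified point of $X\to X/G$, with inertia group $G_x$ and lower ramification groups $G_{x,i}$, and let $b_x$ be the largest $i$ with $G_{x,i}\ne1$. The \emph{$j$-jet} of the action at $x$ is the $\overline{k}$-algebra $\OO_{X,x}/\mm_x^{j+1}$ with its $G_x$-action, up to equivariant isomorphism. Thus the $1$-jet amounts to the fundamental character. Define
\begin{equation}
\label{eq:rx}
r_x=\begin{cases}1&\text{if $G_{x,1}$ is cyclic (possibly trivial),}\\[1ex]
\displaystyle\frac1p\sum_{i=1}^{b_x}\#G_{x,i}&\text{otherwise.}\end{cases}
\end{equation}
Our main result is the following.

\begin{theorem}
\label{thm:main}
Let $G$ be any finite group, let $X$ be a $G$-curve, and let $E=\sum_x a_x\,x$ be a $G$-invariant divisor on $X$ with $\HH^1(X,\OO_X(E))=0$. Then the $kG$-module $\HH^0(X,\OO_X(E))$ is determined up to isomorphism by the integer $\deg(E)-g(X)$ and the following data at the ramified points $x$: the groups $G_{x,i}$ for $i\ge0$, the class of $a_x$ modulo $\#G_x$, and the $r_x$-jet of the action.
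\end{theorem}

Here two pairs $(X,E)$ and $(X',E')$ have the same data at the ramified points if some $G$-equivariant bijection between their sets of ramified points preserves these data. The theorem contains \cite[Thm.~1.1]{BW}. It also shows that fundamental characters remain sufficient, for any $G$, as long as the wild inertia groups are cyclic.

\begin{corollary}
\label{cor:poly}
Let $G$ be any finite group, let $X$ be a $G$-curve with $g(X)\ge2$, and let $m\ge1$. Then the $kG$-module $\HH^0(X,\Omega_X^{\otimes m})$ is determined by $g(X)$ and by the lower ramification groups and the $r_x$-jets at the ramified points $x$.
\end{corollary}

Our second result shows that the order in Equation (\ref{eq:rx}) is sharp.

\begin{theorem}
\label{thm:sharp}
Suppose $k=\overline{k}$ and $G$ is elementary abelian of order $q=p^n$ with $n\ge2$. Let $b>4q$ be prime to $p$, put $r=qb/p$, and let $1\le e\le 2q$ satisfy $e\equiv r-b\bmod q$. There are $G$-curves $X_0,X_1$ of genus $g=(q-1)(b-1)/2$ with the following properties.
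\begin{itemize}
\item[(i)] Each $X_\lambda$ has exactly one ramified point $x_\lambda$. We have $G_{x_\lambda,b}=G$ and $G_{x_\lambda,b+1}=1$, so that $r_{x_\lambda}=r$. The $(r-e)$-jets at $x_0$ and $x_1$ coincide.
\item[(ii)] If $a\ge2g-2$ and $a\equiv b\bmod q$, then $\HH^0(X_0,\OO_{X_0}(ax_0))\not\cong\HH^0(X_1,\OO_{X_1}(ax_1))$.
\item[(iii)] If $e\ge q$, then $\HH^0(X_0,\Omega_{X_0}^{\otimes m})\not\cong\HH^0(X_1,\Omega_{X_1}^{\otimes m})$ for every $m\ge1$.
\end{itemize}
\end{theorem}

When $b\equiv-1-p^{n-1}\bmod q$ we can take $e=1$. Hence, for every $p$, Theorem \ref{thm:main} becomes false if the second value in Equation (\ref{eq:rx}) is lowered by one. For every $b$ as in Theorem \ref{thm:sharp}, jets of order $r-2q$ do not even determine the poly-differentials.

The next result shows that Theorem \ref{thm:main} holds for all $G$-curves with $1$-jets in place of $r_x$-jets if and only if the Sylow $p$-subgroups of $G$ are cyclic. It includes $p=2$ and generalized quaternion Sylow subgroups.

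\begin{theorem}
\label{thm:converse}
Suppose $k=\overline{k}$ and the Sylow $p$-subgroups of $G$ are not cyclic. There is an infinite sequence of $G$-curves $X_1,X_2,\ldots$ with the same genus $g\ge2$, the same lower ramification groups and the same fundamental characters such that, for every $m>1$, the $kG$-modules $\HH^0(X_i,\Omega_{X_i}^{\otimes m})$ are pairwise non-isomorphic.
\end{theorem}

Theorem \ref{thm:main} follows from a local statement, Theorem \ref{thm:local}, and an explicit formula, Theorem \ref{thm:formula}. These use the following setup.

\begin{assume}
\label{ass:local}
Let $k=\overline{k}$ and $L=k((t))$, with normalized valuation $v$ and $\mm=tk[[t]]$. Let $H$ be a finite group acting faithfully on $L$ by continuous $k$-automorphisms, and let $\theta$ be its character on $\mm/\mm^2$. Write $H=P\rtimes C$, where $\#P=q=p^n$ and $C$ is cyclic of order $c$ prime to $p$. We choose $t$ such that $\rho(t)=\theta(\rho)t$ for all $\rho\in C$.
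\end{assume}

\begin{nota}
\label{not:local}
Suppose Assumption \ref{ass:local} holds.
\begin{itemize}
\item[(a)] For $\sigma\in P$ let $i(\sigma)=v(\sigma t-t)-1$, and let $w=\sum_{1\ne\sigma\in P}i(\sigma)$. If $P\neq1$, put
$$b=\max_{\sigma\ne1}i(\sigma),\qquad r=\frac{w+b}{p}=\frac1p\sum_{j=1}^b\#\{\sigma\in P: i(\sigma)\ge j\}\in\mathbb{Z}.$$
\item[(b)] Let $u=\prod_{\sigma\in P}\sigma(t)$. Then $K=L^P$ equals $k((u))$, and $H$ acts on $u$ through $\theta^q$.
\item[(c)] For $a\in\mathbb{Z}$, define
$$s(a)=\left\lceil\frac{w-a}{q}\right\rceil,\qquad F(a)=\sum_{\sigma\in P}k[[u]]\,\sigma(t)^{qs(a)-w},\qquad M(a)=\mm^{-a}/F(a).$$
By Lemma \ref{lem:core}, $M(a)$ is a finite dimensional $kH$-module. It is zero if $P=1$.
\end{itemize}
When $H=G_x$ acts on the completed function field at a point $x$ of a $G$-curve, we write $C_x$, $c_x$, $q_x$, $\theta_x$, $s_x(a)$, $F_x(a)$ and $M_x(a)$.
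\end{nota}

\begin{theorem}
\label{thm:local}
Suppose Assumption \ref{ass:local} holds with $n\ge2$. Let a second faithful continuous $k$-linear action of $H$ on the field $L$ be given, in which $g\in H$ acts as $g'$. Suppose that $g'(t)\equiv g(t)\bmod\mm^{r+1}$ for all $g\in H$. Then there is a $k$-linear bijection $\psi:L\to L$ with $g'\psi=\psi g$ for all $g\in H$ and $\psi(\mm^j)=\mm^j$ for all $j\in\mathbb{Z}$.
\end{theorem}

For a finite dimensional $kG$-module $V$, let $[V]$ be its class in the $\mathbb{Q}$-vector space whose basis is the set of isomorphism classes of indecomposable modules. Thus $[V]$ determines $V$. We identify linear characters with one-dimensional modules.

\begin{theorem}
\label{thm:formula}
Suppose $k=\overline{k}$, and let $G$, $X$ and $E$ be as in Theorem \ref{thm:main}. Let $Z=X/G$. Then
\begin{equation}
\label{eq:formula}
[\HH^0(X,\OO_X(E))]=(1-g(Z))\,[kG]+\sum_{x}\left([\Ind_{G_x}^GM_x(a_x)]-\sum_{j=s_x(a_x)}^{s_x(a_x)+c_x-1}\frac{j}{c_x}\,[\Ind_{C_x}^G\theta_x^{\,q_xj}]\right),
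\end{equation}
where $x$ runs over a set of representatives of the $G$-orbits on $X$.
\end{theorem}

\begin{remark}
The hypothesis $\HH^1(X,\OO_X(E))=0$ cannot be dropped from Theorem \ref{thm:main}. If $g(Z)\ge1$, the zero divisor and the pullback of a general divisor of degree zero on $Z$ have the same data, but their Riemann-Roch spaces have different dimensions. We do not claim that $r_x$ is the least sufficient order for each individual ramification filtration, and we do not decompose $M(a)$ into indecomposable modules for general $P$.
\end{remark}

The proof differs from that in \cite{BW} in two ways.
\begin{itemize}
\item[(A)] No classification of indecomposable modules is available for general $P$, so we construct an isomorphism directly. Averaging against an element of trace one would require jets of order $w+1=pr-b+1$. To reach $r$, we use a Taylor series in Hasse derivatives in which each power $u^{p^l}$ is approximated separately by an invariant of the second action. This is the main new step. The approximations come from an estimate of the type proved by Ax \cite{Ax} and Sen \cite{Sen}.
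\item[(B)] In place of Conlon induction, we pass to a subsheaf that is locally projective over the group ring. The projectivity argument is that of Nakajima \cite{Na} and K\"ock \cite{Ko}. The local generators come from the valuation criterion for normal bases of Thomas \cite{Th} and Elder \cite{El}. The separation into local and global terms is in the spirit of \cite{Ga1}.
\end{itemize}

We prove Theorem \ref{thm:local} in \S\ref{s:local}. In \S\ref{s:global} we prove Theorems \ref{thm:formula} and \ref{thm:main} and Corollary \ref{cor:poly}. Theorems \ref{thm:sharp} and \ref{thm:converse} are proved in \S\ref{s:sharp} and \S\ref{s:converse}. In \S\ref{s:modular} we treat the poly-differentials of modular curves of prime level for $p=2$, the characteristic left open in \cite{BW}.

\section{Proof of Theorem \ref{thm:local}}
\label{s:local}

In this section we work under Assumption \ref{ass:local} and use Notation \ref{not:local}. We need the following standard facts (see \cite[Chaps.~III and IV]{Se} and \cite[Prop.~3.7.8]{St}).
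\begin{itemize}
\item[(F1)] If $1\ne\sigma\in P$ and $f\in L^*$, then $v(\sigma f-f)\ge v(f)+i(\sigma)$, with equality when $p\nmid v(f)$.
\item[(F2)] If $\tau\in P$ has order $p$, then $p\nmid i(\tau)$, and there is $y\in L$ with $\tau y=y+1$ and $v(y)=-i(\tau)$.
\item[(F3)] The different of $L/K$ is $\mm^{w+q-1}$. Hence $\Tr_{L/K}(\mm^j)=u^{\lceil(j+w)/q\rceil}k[[u]]$ for all $j\in\mathbb{Z}$.
\end{itemize}
If $P\ne1$, its last non-trivial ramification group is normal, so it contains an element $\tau$ of order $p$ that is central in $P$. We fix such a $\tau$. Then $i(\tau)=b$, and $p\nmid b$ by (F2).

\subsection{Almost invariant elements}

\begin{lemma}
\label{lem:ax}
Suppose $P\ne1$. If $f\in L$ and $v(\sigma f-f)\ge N$ for all $\sigma\in P$, then there is $f_0\in K$ with $v(f-f_0)\ge N-r$. Moreover, $r=b$ if $n=1$, and $r>b$ if $n\ge2$.
\end{lemma}

\begin{proof}
We prove the following statement by induction on $n$, for all real numbers $N$. Applying it with $N-b$ in place of $N$ gives the first assertion.
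\begin{itemize}
\item[$(*)$] If $v(\sigma f-f)\ge N+i(\sigma)$ for all $1\ne\sigma\in P$, then $v(f-f_0)\ge N-(r-b)$ for some $f_0\in K$.
\end{itemize}
Let $\overline{L}=L^{\langle\tau\rangle}$. Using the basis $1,t,\ldots,t^{p-1}$ of $L/\overline{L}$, write $f=f_1+f_2$, where $f_1\in\overline{L}$ and either $f_2=0$ or $p\nmid v(f_2)$. By (F1), $v(f_2)+b=v(\tau f-f)\ge N+b$, so $v(f_2)\ge N$. If $n=1$, then $r=b$ and we take $f_0=f_1$.

Let $n\ge2$, and mark with a bar the invariants of the action of $P/\langle\tau\rangle$ on $\overline{L}$. For $\sigma\notin\langle\tau\rangle$, the function $i$ is constant on $\sigma\langle\tau\rangle$. By \cite[Chap.~IV, Prop.~3]{Se}, $\overline{i}(\overline{\sigma})$ is the average of $i$ over this coset, so $\overline{i}(\overline{\sigma})=i(\sigma)$. Therefore $w=p\overline{w}+(p-1)b$, which gives
\begin{equation}
\label{eq:rb}
r-b=\overline{w}=p\overline{r}-\overline{b}>0.
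\end{equation}
By (F1) applied to $f_2$, we have $v(\sigma f_1-f_1)\ge N+i(\sigma)$. For $\sigma\notin\langle\tau\rangle$ it follows that
$$\overline{v}(\sigma f_1-f_1)\ge\frac{N+i(\sigma)}{p}\ge\frac{N-(p-1)\overline{b}}{p}+\overline{i}(\overline{\sigma}).$$
By induction and Equation (\ref{eq:rb}), there is $f_0\in K$ with
$$v(f_1-f_0)\ge N-(p-1)\overline{b}-p(\overline{r}-\overline{b})=N-(r-b).$$
Since $v(f_2)\ge N$, this proves $(*)$.
\end{proof}

\subsection{Hasse derivatives}

We say that a $k$-linear map $A:L\to L$ has \emph{depth at least $d$} if $v(Af)\ge v(f)+d$ for all $f$. A series of maps whose depths tend to infinity converges and may be rearranged freely.

Because $L/K$ is separable, the Taylor expansion $f(u)\mapsto f(u+T)$ on $K$ extends uniquely to a ring homomorphism $L\to L[[T]]$ that is the identity modulo $T$. We write it as $f\mapsto\sum_{j\ge0}D^{(j)}(f)T^j$. By uniqueness, the Hasse derivatives $D^{(j)}$ commute with $P$ and satisfy $D^{(i)}D^{(j)}=\binom{i+j}{i}D^{(i+j)}$. We denote the $p$-adic digits of an integer $j\ge0$ by $j_0,j_1,\ldots$. By Lucas' congruence,
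\begin{equation}
\label{eq:digits}
D^{(j)}=\prod_{l\ge0}\frac{(D^{(p^l)})^{j_l}}{j_l!}.
\end{equation}

\begin{lemma}
\label{lem:taylor}
Suppose $n\ge2$, and put $h=q+w$.
\begin{itemize}
\item[(i)] For $j\ge1$, the map $D^{(j)}$ has depth at least $b-j(h+b)$.
\item[(ii)] Let $\gamma$ be a continuous $k$-automorphism of $L$ with $\gamma t\equiv t\bmod\mm^{r+1}$, and let $\delta=\gamma u-u$. Then $v(\delta)\ge h+r$ and $\gamma=\sum_{j\ge0}\delta^jD^{(j)}$. The depths of the terms of this series tend to infinity.
\end{itemize}
\end{lemma}

\begin{proof}
Write $u=U(t)$, where $U\in k[[S]]$ has order $q$. The series $U(S)-u\in k[[t,S]]$ vanishes at the $q$ distinct elements $\sigma t$. By Weierstrass preparation, it is a unit times $\prod_{\sigma\in P}(S-\sigma t)$. Substitute $S=t+t^{b+1}Y$. The factor for $\sigma=1$ becomes $t^{b+1}Y$. Since $i(\sigma)\le b$ for $\sigma\ne1$, each other factor becomes $t^{i(\sigma)+1}$ times a unit of $k[[t,Y]]$. Hence
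$$U(t+t^{b+1}Y)=u+t^{h+b}\Phi(Y)\quad\text{with}\quad\Phi\in Y\cdot k[[t,Y]]^*.$$
Let $\Psi\in Yk[[t,Y]]$ be the inverse of $\Phi$ under composition in $Y$. The ring homomorphism $L\to L[[T]]$ given by
\begin{equation}
\label{eq:taylor}
f(t)\longmapsto f\big(t+t^{b+1}\Psi(t^{-h-b}T)\big)
\end{equation}
is the identity modulo $T$ and sends each series $f(u)\in K$ to $f(u+T)$. It is therefore equal to $\sum_jD^{(j)}T^j$. For $f\ne0$ we have $f(t+t^{b+1}\Psi(Y))-f(t)\in t^{v(f)+b}Yk[[t,Y]]$. Setting $Y=t^{-h-b}T$ gives (i).

For (ii), write $\gamma t=t+t^{b+1}y$, where $v(y)\ge r-b>0$. Then $\delta=t^{h+b}\Phi(y)$. Thus $v(\delta)\ge h+r$ and $y=\Psi(t^{-h-b}\delta)$. Substituting $T=\delta$ in Equation (\ref{eq:taylor}) gives the formula for $\gamma$. By (i), its $j$th term has depth at least $b+j(r-b)$ for $j\ge1$.
\end{proof}

\subsection{The intertwining operator}

\begin{proof}[Proof of Theorem \ref{thm:local}]
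Since $r>b$, the two actions have the same function $i$ on $P$, and hence the same $b$, $w$ and $r$. Let $K'$ be the fixed field of $P$ for the second action. For $\sigma\in P$, the automorphism $\gamma_\sigma=\sigma'\sigma^{-1}$ satisfies the hypothesis of Lemma \ref{lem:taylor}(ii). Therefore
$$\delta_\sigma:=\gamma_\sigma u-u=\sigma'u-u\quad\text{satisfies}\quad v(\delta_\sigma)\ge h+r.$$
For each $l\ge0$, apply Lemma \ref{lem:ax} to the second action and the element $u^{p^l}$. We obtain $\beta_l\in L$ with $u^{p^l}+\beta_l\in K'$ and
\begin{equation}
\label{eq:beta}
v(\beta_l)\ge p^l(h+r)-r,\qquad \sigma'\beta_l=\beta_l-\delta_\sigma^{p^l}\quad\text{for all }\sigma\in P.
\end{equation}
In particular $v(\beta_0)\ge h$. This inequality is strict. Indeed, $h=q+pr-b$ is prime to $p$, so equality and (F1) would give $v(\delta_\tau)=v(\tau'\beta_0-\beta_0)=h+b<h+r$.

Put $d_l=v(\beta_l)+b-p^l(h+b)$. We have just seen that $d_0\ge1$, and Equation (\ref{eq:beta}) gives $d_l\ge(p^l-1)(r-b)$. So all $d_l$ are positive, and they tend to infinity. Define
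$$\psi_0=\sum_{j\ge0}\Big(\prod_{l\ge0}\beta_l^{\,j_l}\Big)D^{(j)}.$$
By Equation (\ref{eq:digits}) and Lemma \ref{lem:taylor}(i), the $j$th term has depth at least $\sum_lj_ld_l$. Hence the series converges, and $\psi_0-1$ has depth at least $1$.

Fix $\sigma\in P$ and write $\delta=\delta_\sigma$. Since $D^{(j)}$ commutes with $\sigma$, we have $\sigma'D^{(j)}\sigma^{-1}=\gamma_\sigma D^{(j)}$. Equation (\ref{eq:beta}) and Lemma \ref{lem:taylor}(ii) now give
$$\sigma'\psi_0\sigma^{-1}=\sum_{i,j\ge0}\Big(\prod_l(\beta_l-\delta^{p^l})^{j_l}\Big)\,\delta^i\,D^{(i)}D^{(j)}.$$
The depths of the terms tend to infinity with $i+j$, because $v(\beta_l-\delta^{p^l})=v(\sigma'\beta_l)=v(\beta_l)$. We collect the terms with $i+j=N$. By Lucas' congruence, $\binom{N}{i}\equiv\prod_l\binom{N_l}{i_l}\bmod p$. This vanishes unless $i_l\le N_l$ for all $l$, and in that case $j_l=N_l-i_l$. So the coefficient of $D^{(N)}$ is
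$$\prod_l\ \sum_{i_l=0}^{N_l}\binom{N_l}{i_l}(\beta_l-\delta^{p^l})^{N_l-i_l}(\delta^{p^l})^{i_l}=\prod_l\beta_l^{N_l}.$$
This shows that $\sigma'\psi_0\sigma^{-1}=\psi_0$.

Finally, let $\psi=c^{-1}\sum_{\rho\in C}\rho'\psi_0\rho^{-1}$. Since $P$ is normal in $H$, we have $g'\psi=\psi g$ for all $g\in H$. Each map
$$\rho'\psi_0\rho^{-1}-1=\rho'(\psi_0-1)\rho^{-1}+(\rho'\rho^{-1}-1)$$
has depth at least $1$, and hence so does $\psi-1$. Therefore $\psi$ has the inverse $\sum_{j\ge0}(1-\psi)^j$, and it maps every $\mm^j$ onto itself.
\end{proof}

\section{Proof of Theorems \ref{thm:formula} and \ref{thm:main}, and Corollary \ref{cor:poly}}
\label{s:global}

We use the following facts about modules of arbitrary dimension over the group algebra of a finite group (see \cite[\S\S12, 27, 31]{AF}). Projective and injective modules coincide, and they are direct sums of finite dimensional indecomposable modules. By the Krull-Schmidt-Azumaya theorem, a decomposition into finite dimensional indecomposable modules is unique up to isomorphism.

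\subsection{The local modules}

In this subsection, Assumption \ref{ass:local} is in force.

\begin{lemma}
\label{lem:core}
Let $a\in\mathbb{Z}$ and $s=s(a)$, and let $R=k[[t]]^H=k[[u^c]]$.
\begin{itemize}
\item[(i)] The module $F(a)$ is projective over $RH$, and hence over $kH$. Moreover, $F(a)^P=u^sk[[u]]$.
\item[(ii)] The $kH$-module $M(a)$ is finite dimensional and has no non-zero projective summand, and $\mm^{-a}\cong M(a)\oplus F(a)$ over $kH$.
\item[(iii)] The isomorphism class of $M(a)$ depends only on that of the $kH$-module $\mm^{-a}$. In particular, $M(a+\#H)\cong M(a)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\alpha=t^{qs-w}\in\mm^{-a}$. By (F3), the trace maps $\mm^{qs-w}$ onto $u^sk[[u]]$ and $\mm^{qs-w+1}$ onto $u^{s+1}k[[u]]$. So $\Tr_{L/K}(\alpha)$ generates $u^sk[[u]]$. Every non-zero left ideal of the group algebra $KP$ contains $\sum_{\sigma\in P}\sigma$, so the annihilator of $\alpha$ in $KP$ is zero. Thus $F(a)$ is free over $k[[u]]P$ with basis $\alpha$. This gives the formula for $F(a)^P$, and it shows that $F(a)$ has finite codimension in $\mm^{-a}$. Since $\alpha$ and $u$ are eigenvectors for $C$, the module $F(a)$ is stable under $H$. It is free over $RP$ and $p\nmid[H:P]$, so it is projective over $RH$. This proves (i).

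As $F(a)$ is injective over $kH$, it is a direct summand of $\mm^{-a}$. By (F3), $\Tr_{L/K}(\mm^{-a})=u^sk[[u]]\subseteq F(a)$. Hence $\sum_{\sigma\in P}\sigma$ annihilates $M(a)$, which proves (ii). Part (iii) follows from the Krull-Schmidt-Azumaya theorem and multiplication by the invariant element $u^c$.
\end{proof}

The next result is a local version of the computations in \cite[\S4]{BCK} and \cite[\S2]{BW}. If $P=\langle\sigma\rangle$ is cyclic, every indecomposable $kH$-module is a single Jordan block for $\sigma$. It is determined by its socle $\chi$ and its dimension $j\le q$, and it is projective exactly when $j=q$ (see \cite[\S\S5--6]{Al}). We denote it by $U(\chi,j)$.

\begin{proposition}
\label{prop:cyclic}
Suppose $P=\langle\sigma\rangle$. For $0\le j<q$ with $p$-adic digits $j_l$, put $\nu_j=\sum_{l=0}^{n-1}j_l\,p^{n-1-l}\,i(\sigma^{p^l})$. Then
$$M(a)\cong\bigoplus_{j=1}^{q-1}\ \ \bigoplus_{\substack{d\in\mathbb{Z}\\ \nu_{j-1}\le a+qd<\nu_j}}U(\theta^{qd},j).$$
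\end{proposition}

\begin{proof}
Let $L_l$ be the fixed field of $\sigma^{p^l}$. The extension $L_{l+1}/L_l$ has ramification break $i(\sigma^{p^l})$, by repeated use of the equality $\overline{i}(\overline{\sigma})=i(\sigma)$ from the proof of Lemma \ref{lem:ax}. By (F2), this break is prime to $p$, and there is $y_l\in L_{l+1}$ with $\sigma^{p^l}y_l=y_l+1$ and $v(y_l)=-p^{n-1-l}i(\sigma^{p^l})$.

Put $z_j=\prod_ly_l^{j_l}$. The valuations $v(z_j)=-\nu_j$ are pairwise distinct modulo $q$. Applying the factors of $(\sigma-1)^j=\prod_l(\sigma^{p^l}-1)^{j_l}$ in order of decreasing $l$, we find $(\sigma-1)^jz_j=\prod_lj_l!\in k^*$. Hence $z_0,\ldots,z_j$ is a $K$-basis of the kernel of $(\sigma-1)^{j+1}$. A $K$-linear combination of these elements lies in $\mm^{-a}$ if and only if each of its terms does.

For a $kH$-module $V$, consider the submodule $V_j=V^P\cap(\sigma-1)^jV$. For $V=\mm^{-a}$ we obtain $V_j=\{f\in K:v(f)\ge\nu_j-a\}$. So $V_{j-1}/V_j$ has as a basis the $u^d$ with $\nu_{j-1}\le a+qd<\nu_j$. For $1\le j<q$, the functor $V\mapsto V_{j-1}/V_j$ commutes with direct sums. It sends $U(\chi,j)$ to $\chi$, and it vanishes on indecomposable modules of other dimensions. The result now follows from Lemma \ref{lem:core}(ii).
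\end{proof}

\subsection{From local to global modules}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
Let $\pi:X\to Z$ be the quotient morphism. Sums over $x$ run over orbit representatives. The completed stalk of $\pi_*\OO_X(E)$ at $\pi(x)$ is $\Ind_{G_x}^G\mm^{-a_x}$. Let $\FF\subseteq\pi_*\OO_X(E)$ be the coherent subsheaf whose completed stalk at $\pi(x)$ is $\Ind_{G_x}^GF_x(a_x)$. The quotient is supported on the branch locus and has stalks $\Ind_{G_x}^GM_x(a_x)$. For each simple $kG$-module $S$, let $\FF_S$ be the locally free $\OO_Z$-module $\Hom_{kG}(S,\FF)$.

Choose an effective divisor $D$ on $Z$, disjoint from the branch locus, of degree so large that $\HH^1$ vanishes on $\FF(D)$ and on all $\FF_S(D)$. Let $Q=\HH^0(Z,\FF(D))$. For an affine open set $U\subset Z$, the sections of $\FF(D)$ over $U$ form a finitely generated $\OO_Z(U)G$-module. Its completions are projective by Lemma \ref{lem:core}(i), so it is projective over $\OO_Z(U)G$ and hence over $kG$. A covering of $Z$ by two affine open sets gives an exact \v{C}ech sequence $0\to Q\to\check{C}^0\to\check{C}^1\to0$ with $\check{C}^0$ and $\check{C}^1$ projective. Thus $Q$ is projective, hence injective, and
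\begin{equation}
\label{eq:split}
\HH^0(X,\OO_X(E+\pi^*D))\cong Q\oplus\bigoplus_x\Ind_{G_x}^GM_x(a_x).
\end{equation}
Up to this point we have not used that $\HH^1(X,\OO_X(E))=0$. Since $G$ permutes the support of $\pi^*D$ freely, the sections of $\OO_X(E+\pi^*D)/\OO_X(E)$ form a free $kG$-module of rank $\deg(D)$. The vanishing of $\HH^1(X,\OO_X(E))$ therefore gives
\begin{equation}
\label{eq:free}
\HH^0(X,\OO_X(E+\pi^*D))\cong\HH^0(X,\OO_X(E))\oplus(kG)^{\deg(D)}.
\end{equation}

It remains to compute $Q$. By the Riemann-Roch theorem on $Z$,
\begin{equation}
\label{eq:RR}
\dim_k\Hom_{kG}(S,Q)=\dim_k\HH^0(Z,\FF_S(D))=(1-g(Z)+\deg(D))\dim_kS+\deg(\FF_S).
\end{equation}
Here we used Galois descent, which shows that $\FF_S$ has rank $\dim_kS$ and that $\pi^*\FF_S\to\Hom_k(S,k(X))$ is an isomorphism at the generic point.

Fix $x$, and drop the subscript $x$ from the local notation. For a finite dimensional $kG_x$-module $V$, choose a $k$-basis $(e_j)$ of $V$ and an $R$-basis $(\phi_i)$ of $\Hom_{kG_x}(V,F(a))$, and put $\Delta_x(V)=v(\det(\phi_i(e_j)))$. Taking determinants identifies $\pi^*\det\FF_S$ with the fractional ideal that has valuation $\Delta_x(S)$ at every point of the orbit of $x$. Hence
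$$\deg(\FF_S)=-\sum_x\frac{\Delta_x(S)}{\#G_x}.$$
Since $F(a)$ is injective, a short exact sequence of modules $V$ leads to a block triangular matrix, so $\Delta_x$ is additive. The simple $kG_x$-modules are the $\theta^{qj}$ with $s(a)\le j<s(a)+c$. By Lemma \ref{lem:core}(i), for such $j$ the $\theta^{qj}$-eigenspace of $F(a)$ is $Ru^j$, so that $\Delta_x(\theta^{qj})=qj$. The multiplicity of $\theta^{qj}$ as a composition factor of the restriction of $S$ is $\dim_k\Hom_{kG}(S,\Ind_C^G\theta^{qj})$. Therefore
$$\frac{\Delta_x(S)}{\#G_x}=\sum_{j=s(a)}^{s(a)+c-1}\frac jc\,\dim_k\Hom_{kG}(S,\Ind_C^G\theta^{qj}).$$
A rational linear combination of projective modules is determined by the values of the functions $\dim_k\Hom_{kG}(S,-)$ for simple $S$. So Equation (\ref{eq:RR}) determines $[Q]$, and substituting the result into Equations (\ref{eq:split}) and (\ref{eq:free}) gives Equation (\ref{eq:formula}).
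\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By flat base change and the Noether-Deuring theorem, we may assume that $k=\overline{k}$. Let $(X,E)$ and $(X',E')$ have the same data, and let $x$ and $x'$ be corresponding ramified points. As $r_x\ge1$, we have $\theta_x=\theta_{x'}$.

We claim that $M_x(a)\cong M_{x'}(a)$ for all $a$. If $G_{x,1}$ is cyclic, this follows from Proposition \ref{prop:cyclic}. Otherwise $r_x$ is the number $r$ of Notation \ref{not:local}. Lift an equivariant isomorphism of the $r$-jets to an isomorphism of the completed local rings as $k$-algebras. This gives two actions of $G_x$ on $k((t))$ as in Theorem \ref{thm:local}, and the claim follows from that theorem and Lemma \ref{lem:core}(iii).

Adding $\#G_x$ to $a_x$ does not change $M_x(a_x)$, and it lowers $s_x(a_x)$ by $c_x$. So it adds $[kG]$ to the term for $x$ in Equation (\ref{eq:formula}). The term for an unramified point $x$ is $a_x[kG]$. It follows that $[\HH^0(X,\OO_X(E))]-[\HH^0(X',\OO_{X'}(E'))]$ is a rational multiple of $[kG]$. Both modules have dimension $\deg(E)+1-g(X)$, so this multiple is zero.
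\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:poly}]
Again let $k=\overline{k}$. Let $K_X$ be the divisor of the pullback of a non-zero differential on $Z$. Then $\Omega_X^{\otimes m}\cong\OO_X(mK_X)$ equivariantly, and the coefficient of $x$ in $K_X$ is congruent to $\sum_{i\ge0}(\#G_{x,i}-1)$ modulo $\#G_x$. For $m>1$, apply Theorem \ref{thm:main} to $E=mK_X$.

Now let $m=1$. Let $\Sigma$ be the union of the ramified points and one free orbit, viewed also as a reduced divisor. Construct $Q$ as above for $E=-\Sigma$, with $D$ of large degree and disjoint from $\pi(\Sigma)$. Since $k[[t]]=k\oplus\mm$ equivariantly, we have
$$\HH^0(X,\OO_X(\pi^*D))/Q\cong k[\Sigma]\oplus\bigoplus_{x\in\Sigma/G}\Ind_{G_x}^GM_x(-1),$$
and the constant functions map isomorphically onto the diagonal $k\subset k[\Sigma]$. Put $N=\HH^0(X,\OO_X(\pi^*D))/k$. The injective module $Q$ embeds in $N$, so Equation (\ref{eq:split}) gives
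$$N\cong\HH^0(X,\OO_X(\pi^*D-\Sigma))\oplus k[\Sigma]/k.$$
By Theorem \ref{thm:main}, $N$ is determined by $\deg(D)$ and the given data. There is an exact sequence
$$0\to N\to(kG)^{\deg(D)}\to\HH^1(X,\OO_X)\to0.$$
By Schanuel's lemma for injective modules and the Krull-Schmidt theorem, $N$ and $\deg(D)$ determine $\HH^1(X,\OO_X)$. Its dual is $\HH^0(X,\Omega_X)$.
\end{proof}

\section{A family of Artin-Schreier curves}
\label{s:sharp}

In this section we prove Theorem \ref{thm:sharp}, and we use its notation. The invariant that separates our two curves is similar to the refined ramification break of Byott and Elder \cite{BE} and, for $q=4$, to a parameter in \cite{BC}.

We have $2e<b$ and $b+e\equiv r\bmod q$. Hence $b+e=qb'/p$ for an integer $b'\equiv b\bmod p$, and $b'<b$ because $b+e<2b\le r$. For $\lambda\in\{0,1\}$, let $X_\lambda$ be the smooth projective curve with affine equation
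\begin{equation}
\label{eq:family}
z^q-z=\xi^b+\lambda\,\xi^{b+e}.
\end{equation}
We identify $G$ with $\mathbb{F}_q$, and let $\omega\in G$ act by $z\mapsto z+\omega$.

\subsection{Lower ramification groups and jets}

The degree $p$ subcovers of $X_\lambda\to\mathbb{P}^1$ are given by $y^p-y=\omega(\xi^b+\lambda\xi^{b+e})$ with $\omega\in\mathbb{F}_q^*$. The right side is Artin-Schreier equivalent to $\omega\xi^b+\lambda\omega^{p/q}\xi^{b'}$, which has degree $b$. So each of these subcovers is ramified only over $\infty$, with break $b$. It follows that $X_\lambda$ is irreducible, that it has a single ramified point $x_\lambda$, and that $b$ is the only ramification break there. The Riemann-Hurwitz formula gives the genus. Writing $v$ for the valuation at $x_\lambda$, we have $v(\xi)=-q$ and $v(z)=-b-\lambda e$.

On $X_1$, define
$$y=\sum_{i=0}^{n-1}z^{p^i}-\sum_{i=0}^{n-2}\xi^{b'p^i},\qquad\eta=\xi^{(b'-b)/p}\,y.$$
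Then $y^p-y=\xi^b+\xi^{b'}$, so $v(y)=-r$ and $\omega(y)-y\in\mathbb{F}_p$ for $\omega\in G$. Consequently,
\begin{equation}
\label{eq:eta}
v(\omega(\eta)-\eta)\ge q(b-b')/p=r-b-e.
\end{equation}
Moreover, $\eta^p=\xi^{b'}(1+\epsilon)$ with $\epsilon=\xi^{b'-b}+\xi^{-b}y$. The two terms of $\epsilon$ have valuations $p(r-b-e)$ and $(p-1)r$, and both exceed $pe$. Hence $v(\epsilon^{q/p})>qe$. By Equation (\ref{eq:family}),
$$(z-\eta)^q=\xi^b+z-\xi^{b+e}\epsilon^{q/p}.$$
The term $\xi^b$ has smaller valuation than the other two, so $v(z-\eta)=-b$.

Choose a uniformizer $t$ of the completed local ring with $t^{-b}=z$ on $X_0$, and with $t^{-b}=z-\eta$ on $X_1$. By Equation (\ref{eq:eta}), on both curves $\omega(t)^{-b}\equiv t^{-b}+\omega\bmod\mm^{r-b-e}$. Since $\omega(t)\equiv t\bmod\mm^2$, this gives
$$\omega(t)\equiv t\,(1+\omega t^b)^{-1/b}\mod\mm^{r-e+1}$$
on both curves. This proves part (i) of Theorem \ref{thm:sharp}.

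\subsection{The Riemann-Roch spaces}

Let $W$ be the two-dimensional $kG$-module spanned by $1$ and $z$, which does not depend on $\lambda$. A $kG$-homomorphism $W\to k(X_\lambda)$ has the form $1\mapsto f_1$, $z\mapsto f_0+f_1z$ with $f_0,f_1\in k(\xi)$. Its image is regular away from $x_\lambda$ if and only if $f_0,f_1\in k[\xi]$. Since $q\nmid v(z)$, we have $v(f_0+f_1z)=\min\{v(f_0),v(f_1z)\}$. For $a\ge2g-2\ge b+e$, we obtain
$$\dim_k\Hom_{kG}\big(W,\HH^0(X_\lambda,\OO_{X_\lambda}(ax_\lambda))\big)=2+\left\lfloor\frac aq\right\rfloor+\left\lfloor\frac{a-b-\lambda e}{q}\right\rfloor.$$
The values for $\lambda=0$ and $\lambda=1$ differ if $a\equiv b\bmod q$, and they differ for all $a$ if $e\ge q$. The invariant differential $d\xi$ has divisor $(2g-2)x_\lambda$, so the $m$-differentials correspond to $a=m(2g-2)$. This proves parts (ii) and (iii).\qed

\section{Groups with non-cyclic Sylow $p$-subgroups}
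\label{s:converse}

In this section we prove Theorem \ref{thm:converse}. As in Garnek's proof in \cite{Ga2}, we realize the members of a one-parameter family of local actions on $G$-curves, and we start from his family of $(\mathbb{Z}/p)^2$-covers. We use $(\mathbb{Z}/p)^2$ as a quotient of the Sylow subgroup, which also covers the generalized quaternion case.

Let $k=\overline{k}$, let $P$ be a Sylow $p$-subgroup of $G$, and put $q=\#P$, $N=\#G$ and $b=p^2+1$. The Frattini quotient of $P$ is $\mathbb{F}_p^d$ with $d\ge2$. We call a quantity \emph{bounded} if it has a bound independent of the parameter $\lambda$ introduced below.

\subsection{Construction of the curves}

Consider the $\mathbb{F}_p^d$-torsor over $\mathbb{A}^2=\mathrm{Spec}\,k[\Lambda,\xi]$ given by
$$y_1^p-y_1=\xi^b,\qquad y_2^p-y_2=\Lambda^p\xi^b,\qquad y_i^p-y_i=\xi^{b+pi}\quad(3\le i\le d).$$
The obstruction to lifting a torsor through a central extension by $\mathbb{Z}/p$ lies in $\HH^2_{\text{\'et}}(\mathbb{A}^2,\mathbb{Z}/p)$, which vanishes by the Artin-Schreier sequence. So our torsor lifts to a $P$-torsor $\mathrm{Spec}\,B$. For $\lambda\in k-\mathbb{F}_p$, pull it back to $K=k((u))$ along $\Lambda\mapsto\lambda$, $\xi\mapsto u^{-1}$. The $d$ Artin-Schreier classes remain linearly independent over $\mathbb{F}_p$. Hence the absolute Galois group of $K$ maps onto the Frattini quotient of $P$, and therefore onto $P$. We obtain a Galois field extension $L_\lambda/K$ with group $P$.

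Choose an element of $B$ that generates the generic fiber, and let $\Psi(\Lambda,\xi,T)\in k[\Lambda,\xi][T]$ be its characteristic polynomial. After discarding finitely many $\lambda$, the polynomial $\Psi(\lambda,u^{-1},T)$ is separable and defines $L_\lambda$. Fix $e>\deg_\xi\Psi$ and distinct elements $c_1,\ldots,c_{N/q}\in k$. Then
$$\Theta_\lambda=\prod_{j=1}^{N/q}u^{eq}\,\Psi\big(\lambda,u^{-1},u^{-e}(T-c_j)\big)\in k[u][T]$$
is monic and separable of degree $N$, and it defines the $K$-algebra $L_\lambda^{N/q}$. Its degree in $u$ is bounded, and hence so is the order of its discriminant at $u=0$. By the lemmas of Hensel and Krasner, there is an integer $e'$, independent of $\lambda$, such that every monic polynomial of degree $N$ congruent to $\Theta_\lambda$ modulo $u^{e'}$ defines the same $K$-algebra.

Fix three further points of the affine $u$-line. Over their completed local rings, fix monic separable polynomials whose irreducible factors have degrees $(N)$, $(N-1,1)$ and $(2,1,\ldots,1)$, respectively. By the Chinese remainder theorem, there is a monic $\Phi_\lambda\in k[u][T]$ of degree $N$ and of bounded degree in $u$ that is congruent to $\Theta_\lambda$ modulo $u^{e'}$ and has these three local factorization types. Its Galois group over $k(u)$ is doubly transitive and contains a transposition, so it is the full symmetric group.

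Let $X_\lambda$ be the smooth projective curve whose function field is the splitting field of $\Phi_\lambda$. At a point $x$ above $u=0$, the completed function field is $L_\lambda$ and the stabilizer is $P$, which permutes the $N$ roots freely. Identifying the set of roots with the $P$-set $G$ extends the action of $P$ to a faithful action of $G$ on $X_\lambda$, with $G_x=P$.

The field $k(X_\lambda)$ is a compositum of $N$ fields of bounded genus and of degree $N$ over $k(u)$. So $g(X_\lambda)$ is bounded, by Castelnuovo's inequality \cite[Thm.~3.11.3]{St}. The subfield $K(y_1)$ shows that the different exponent of $L_\lambda/K$ is at least $(q/p)(p-1)(b+1)\ge3q$, so $g(X_\lambda)\ge2$. By the Riemann-Hurwitz formula, the number of ramified points and their ramification breaks are bounded. Hence there is an infinite set $\mathcal{S}$ of parameters $\lambda$ for which the $G$-curves $X_\lambda$ have the same genus, lower ramification groups and fundamental characters.

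\subsection{Separating the modules}

For $\mu\in k$, let $W_\mu$ be the $kP$-module spanned by $1$ and $z_\mu=y_2-\mu y_1$. It does not depend on $\lambda$. Let $V$ be a finite dimensional $kP$-module. The space $\Hom_{kP}(W_\mu,V)$ is the kernel of a matrix whose entries are polynomials in $\mu$. So its dimension exceeds its minimal value only for $\mu$ in a finite set $J(V)$. We have $J(V\oplus V')=J(V)\cup J(V')$, and $J(V)=\emptyset$ if $V$ is projective.

\begin{lemma}
\label{lem:J}
For the action of $P$ on $L_\lambda$ and every $a\in\mathbb{Z}$, we have $J(M(a))=\{\lambda\}$.
\end{lemma}

\begin{proof}
We have $v(y_1)=-qb/p$ and $z_\lambda^p-z_\lambda=(\lambda-\lambda^p)y_1$. So $v(z_\lambda)=-qb/p^2$, whereas $v(z_\mu)=-qb/p$ for $\mu\ne\lambda$. Neither value is divisible by $q$, and they differ by more than $q$.

For any $kP$-module $V$, evaluation at $1$ is a map $\Hom_{kP}(W_\mu,V)\to V^P$ whose kernel is isomorphic to $V^P$. Let $\kappa_\mu(V)$ be the dimension of its cokernel, which is zero for injective $V$. As in \S\ref{s:sharp}, the image of this map for $V=\mm^{-a}$ is $\{f\in K:v(fz_\mu)\ge-a\}$. By Lemma \ref{lem:core}(ii),
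$$\kappa_\mu(M(a))=\kappa_\mu(\mm^{-a})=\lfloor a/q\rfloor-\lfloor(a+v(z_\mu))/q\rfloor.$$
This is constant for $\mu\ne\lambda$ and is smaller for $\mu=\lambda$. The lemma follows, because $\Hom_{kP}(W_\mu,M(a))$ has dimension $2\dim_kM(a)^P-\kappa_\mu(M(a))$.
\end{proof}

For $m>1$, put $J_{\lambda,m}=J(\HH^0(X_\lambda,\Omega_{X_\lambda}^{\otimes m}))$, where the module is restricted to $P$. Since $M(a)$ is a summand of the restriction of $\Ind_P^GM(a)$, Theorem \ref{thm:formula} and Lemma \ref{lem:J} give $\lambda\in J_{\lambda,m}$. By Theorem \ref{thm:formula} and Lemma \ref{lem:core}(iii), $J_{\lambda,m}$ depends only on $\lambda$ and on $m$ modulo $N$. So $J_\lambda=\bigcup_{m>1}J_{\lambda,m}$ is finite.

Choose $\lambda_1,\lambda_2,\ldots\in\mathcal{S}$ such that $\lambda_j\notin J_{\lambda_i}$ whenever $i<j$. Then $J_{\lambda_i,m}\ne J_{\lambda_j,m}$ for all $i<j$ and all $m>1$. This completes the proof of Theorem \ref{thm:converse}.\qed

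\section{Holomorphic poly-differentials of the modular curves $X_2(\ell)$}
\label{s:modular}

Let $k$ be algebraically closed of characteristic $2$, let $\ell\ge7$ be prime, and let $G=\mathrm{PSL}(2,\mathbb{F}_\ell)$. Let $X=X_2(\ell)$ be the reduction over $k$ of the modular curve of full level $\ell$, as in \cite[\S5]{BW}. By results of Igusa (see \cite[\S5.6]{Mo}), $X/G\cong\mathbb{P}^1$, and $X\to X/G$ has two branch points. Above $\infty$, the inertia groups have order $\ell$. Fix one of them, $R$, with fundamental character $\eta$. Above the other branch point, fix a point $x$ with fundamental character $\theta$. Then $A=G_x$ is alternating of order $12$, $V=G_{x,1}$ is a Klein four group, and $G_{x,2}=1$.

\begin{nota}
\label{not:modular}
Let $T\le V$ have order $2$. Write $\ell-\epsilon=2^{n+2}n'$, where $\epsilon=\pm1$, $n\ge0$ and $n'$ is odd. By \cite[\S II.8]{Hu}, $N_G(T)$ is dihedral of order $\ell-\epsilon$, and $N_G(V)/V$ is either cyclic of order $3$ or symmetric of order $6$.
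\begin{itemize}
\item[(a)] For a character $\chi$ of $A/V$, the module $\Ind_A^{N_G(V)}\chi$ is a projective indecomposable $k[N_G(V)/V]$-module. Let the $kG$-module $Y_\chi$ be the Green correspondent of its inflation.
\item[(b)] The group $N_G(T)/T$ has $(n'-1)/2$ simple modules of dimension two. Let the $kG$-modules $Y^{(1)},\ldots,Y^{((n'-1)/2)}$ be the Green correspondents of the inflations of their projective covers.
\item[(c)] For a module $M$, let $\syz^0M=M$, and let $\syz^1M$ be the kernel of a projective cover of $M$.
\end{itemize}
\end{nota}

\begin{theorem}
\label{thm:modular}
Let $m>1$, let $\delta\in\{0,1\}$ satisfy $\delta\equiv m\bmod2$, and put $\chi=\theta^{m-\delta}$. Let $C\le A$ have order $3$. Then
\begin{align*}
[\HH^0(X,\Omega_X^{\otimes m})]={}&[\Ind_A^G\syz^\delta\chi]+\left(\frac{m+4-\delta}{6}-\frac m\ell\right)[kG]\\
&-\frac23\,[\Ind_C^G\chi]-\frac13\,[\Ind_C^G\chi\theta^2]-\sum_{i=1}^{\ell-1}\frac i\ell\,[\Ind_R^G\eta^{m+i}].
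\end{align*}
The non-projective indecomposable summands of $\HH^0(X,\Omega_X^{\otimes m})$ are $\syz^\delta Y_\chi$ and the $\syz^\delta Y^{(i)}$ for $1\le i\le(n'-1)/2$. Each of them has multiplicity one.
\end{theorem}

\begin{proof}
The canonical divisor $K_X$ obtained from the canonical divisor $-2\infty$ on $\mathbb{P}^1$ has coefficient $-\ell-1$ above $\infty$, coefficient $14$ on the orbit of $x$, and coefficient $0$ elsewhere. We apply Theorem \ref{thm:formula} to $E=mK_X$. Above $\infty$ we have $q=1$, $c=\ell$ and $s=m(\ell+1)$. At $x$ we have $q=4$, $c=3$, $w=3$ and $a=14m$, so that
$$s=1+\frac{\delta-7m}{2}\equiv1+m-\delta\mod3.$$
Since $G_{x,2}=1$, the ideal $\mm^j$ at $x$ is projective over $kA$ whenever $j\equiv1\bmod4$, by \cite[Thm.~1.1]{Ko}. If $m$ is even, it follows that $M_x(a)\cong\mm^{-a}/\mm^{-a+1}=\theta^{-14m}=\chi$. If $m$ is odd, then $\mm^{-a-1}/\mm^{-a+3}$ is projective of dimension $4$, so it is the projective cover of $\theta^{-14m-1}=\chi$. Hence $M_x(a)\cong\mm^{-a}/\mm^{-a+3}\cong\syz^1\chi$. Substituting these values into Equation (\ref{eq:formula}) gives the displayed formula.

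Induction commutes with $\syz^1$ up to projective summands. It therefore remains to find the non-projective summands of the $2$-permutation module $Y=\Ind_A^G\chi$. Their vertices are conjugate to $V$ or $T$. We use the following theorem of Brou\'e \cite[\S3]{Br}. The indecomposable summands of $Y$ with vertex $Q$ are, with multiplicities, the Green correspondents of the projective indecomposable summands of the Brauer quotient $Y(Q)$, viewed as a $k[N_G(Q)/Q]$-module. Here $Y(Q)$ is spanned by the cosets of $A$ that are fixed by $Q$.

The cosets fixed by $V$ are those in $N_G(V)/A$. So $Y(V)=\Ind_A^{N_G(V)}\chi$, which gives the summand $Y_\chi$.

Since $A$ permutes its involutions transitively, $Y(T)$ is the permutation module on $N_G(T)/V$. In $N_G(T)/T$, the subgroup $V/T$ is a complement to a cyclic subgroup $B$ of order $2^nn'$, which it inverts. So $Y(T)$ restricts to the regular module of $B$. Decompose it according to the characters $\varphi$ of the odd part of $B$. The component for $\varphi=1$ has dimension $2^n$. It has no projective summand, because the Sylow $2$-subgroups of $N_G(T)/T$ have order $2^{n+1}$. For $\varphi\ne1$, the component for $\{\varphi,\varphi^{-1}\}$ is induced from a projective $kB$-module and has dimension $2^{n+1}$. It is therefore the projective cover of the corresponding two-dimensional simple module. These components give the summands $Y^{(i)}$.
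\end{proof}

\end{document}
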